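\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\Exp}{\mathbb{E}}
\newcommand{\opnorm}[1]{\left\| #1 \right\|_{\rm op}}
\newcommand{\eee}{\mathrm{e}}

\title{A character-free proof that representations\\ can resist random sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lovett, Moore, and Russell that, in
certain families of finite groups $G$, a typical irreducible representation
still has operator norm $1$ after it is averaged over $\Omega(\log\log|G|)$
random elements. The proof exhibits a common fixed vector using linear algebra
and one binomial tail bound. It treats their explicit and their random
representations at the same time, and it improves the failure probability for
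the latter.
\end{abstract}

\section{Introduction}

By the theorem of Alon and Roichman~\cite{AR94}, $O(\log|G|)$ random elements of
a finite group $G$ are likely to have a spectral gap in all of its nontrivial
irreducible representations at once.
Wigderson~\cite[Conjecture 2.8.4]{Wig10} asked whether a bounded number would
do for one representation at a time: \emph{can $t$ and $\delta>0$ be fixed so that
\begin{equation}\label{eq:question}
\Exp_{h^{(1)},\ldots,h^{(t)}\in G}\,\opnorm{\frac1t\sum_{m=1}^t\rho(h^{(m)})}\le 1-\delta
\end{equation}
for every finite $G$ and every nontrivial irreducible $\rho$?}

Lovett, Moore, and Russell~\cite{LMR14}, extending a preprint of Moore and
Russell~\cite{MR10}, showed that they cannot. Their groups are the powers
$G=K^n$ of a nonabelian group $K$ with trivial center. For $t$ up to a constant
multiple of $\log\log|G|$, they prove that the norm in~\eqref{eq:question} is
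exactly $1$ with high probability in two cases:
\begin{itemize}
\item $\rho=\sigma\otimes\cdots\otimes\sigma$ for a faithful irreducible
representation $\sigma$ of $K$. Their proof uses the asymptotics of the powers
of the character of $\sigma$. This is Theorem~\ref{thm:explicit} below.
\item $\rho$ is drawn from the Plancherel measure. Their proof bounds the order
of the subgroup $H$ generated by the sample, and the supports and conjugacy
class sizes of its elements. It then applies the second moment method to the
dimension of the $H$-fixed space, using the characters of the one-sided and
two-sided regular representations. This is Theorem~\ref{thm:main} below.
\end{itemize}
Zhao~\cite{Zhao17} later gave a short argument that the affine group of
$\mathbb{F}_p$ resists even the best choice of $o(\log\log|G|)$ elements. That
argument gives almost invariant vectors, and so norm $1-o(1)$, in a different
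family of groups. It does not imply either result above.

We derive both results from one observation. If a matrix $A$ is not scalar,
some linear functional is $1$ on the identity and $0$ on $A$. Each tensor factor
of $\rho$ can thus be spent to annihilate one nonidentity element of $K$. With
enough factors, the product of these functionals certifies that the sum of
$\rho$ over a subgroup containing the sample is nonzero, and whether there are
enough is a coupon collector's problem. No characters, variances, or estimates
on subgroups and conjugacy classes are needed. The two theorems differ only in
the probability that a factor is nonscalar at a given element: it is $1$ in the
first and at least $1/2$ in the second.

Two ingredients are borrowed. Grouping the coordinates by the values the sample
takes on them, and the resulting subgroup $\tilde H$, come
from~\cite{LMR14,MR10}. The principle that one nonscalar tensor factor for each
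nonidentity element forces a copy of the regular representation is due to Bryant
and Kov\'acs~\cite{BK72}, and refines Burnside's theorem on tensor powers.
Lemma~\ref{lem:fixed} combines the two and is proved from scratch. The point of
this note is that the combination replaces the whole second moment analysis.

\subsection*{Notation and the Plancherel measure}

Representations are complex, finite-dimensional, and unitary, $d_\sigma$ is the
dimension of $\sigma$, and $\log$ has base $2$. A matrix is \emph{scalar} if it
is a multiple of the identity $I$.

We use only the two textbook facts needed to state the theorems. First, the
squared dimensions of the irreducible representations of a finite group sum to
its order, so the weights $d_\sigma^2/|K|$ form a probability distribution, the
\emph{Plancherel measure} of $K$. Second, the irreducible representations of
$K^n$ correspond to $n$-tuples of irreducible representations of $K$ via
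\[
\rho(g)=\rho_1(g_1)\otimes\cdots\otimes\rho_n(g_n)\,.
\]
Since dimensions multiply, a Plancherel-random $\rho$ has independent
Plancherel-random factors $\rho_i$.

Throughout, $K$ is a finite nonabelian group with trivial center, so $|K|\ge6$,
and $n,t\ge1$. The \emph{sample} $h^{(1)},\ldots,h^{(t)}$ consists of
independent uniform elements of $G=K^n$, independent of $\rho$. We write $F$ for
the failure event that no nonzero vector is fixed by all the $\rho(h^{(m)})$; in
the notation of~\cite{LMR14}, this is the event $X_H=0$. Outside $F$, the average
$\frac1t\sum_m\rho(h^{(m)})$ is a contraction with a nonzero fixed vector, so
its norm is $1$.

\section{Fixed vectors in representations of $K^n$}

Let $S(i)=(h^{(1)}_i,\ldots,h^{(t)}_i)\in K^t$. For $s\in K^t$ and
$k\in K\setminus\{1\}$, call a coordinate $i$ a \emph{witness} for the pair
$(s,k)$ if $S(i)=s$ and $\rho_i(k)$ is not scalar.

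\begin{lemma}\label{lem:fixed}
If every pair $(s,k)$ has at least $|K|$ witnesses, then the operators
$\rho(h^{(m)})$ have a common nonzero fixed vector.
\end{lemma}

\begin{proof}
The elements $g\in K^n$ with $g_i=g_j$ whenever $S(i)=S(j)$ form a subgroup
$\tilde H$ containing the sample. Put $P=\sum_{g\in\tilde H}\rho(g)$. Then
$\rho(h^{(m)})P=P$ for all $m$, so it suffices to show that $P\ne0$.

Assign distinct witnesses to all the pairs. This can be done greedily, since
only pairs with the same $s$ compete for a witness, and there are $|K|-1$ of
them. For each $i$, choose a linear functional $f_i$ on
$d_{\rho_i}\times d_{\rho_i}$ matrices with $f_i(I)=1$. If $i$ is assigned to
$(s,k)$, require also that $f_i(\rho_i(k))=0$, which is possible because $I$ and
$\rho_i(k)$ are linearly independent. The functional
$f=f_1\otimes\cdots\otimes f_n$ satisfies
\[
f(\rho(g))=\prod_{i=1}^n f_i(\rho_i(g_i))\,.
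\]
Any $g\ne1$ in $\tilde H$ takes some value $k\ne1$ on an entire class
$\{i:S(i)=s\}$, so the factor at the witness assigned to $(s,k)$ vanishes.
Hence $f(P)=f(\rho(1))=1$.
\end{proof}

It remains to count witnesses.

\begin{lemma}\label{lem:count}
Suppose that $\rho_1,\ldots,\rho_n$ are independent and identically distributed,
and that for each $k\ne1$ the matrix $\rho_1(k)$ is nonscalar with probability
at least $\theta$. Then for every $z\ge1$,
\[
\Pr[F]\le|K|^{t+1}\,z^{|K|}\exp\left(-\Bigl(1-\frac1z\Bigr)\frac{\theta n}{|K|^t}\right).
\]
\end{lemma}

\begin{proof}
The $S(i)$ are independent, uniform in $K^t$, and independent of $\rho$. So the
number $W$ of witnesses for a given pair has distribution $\mathrm{Bin}(n,p)$
with $p\ge\theta/|K|^t$. By Markov's inequality,
\[
\Pr\bigl[W<|K|\bigr]\le z^{|K|}\,\Exp\bigl[z^{-W}\bigr]
=z^{|K|}\bigl(1-(1-1/z)p\bigr)^n\le z^{|K|}\,\eee^{-(1-1/z)pn}\,.
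\]
Sum over the fewer than $|K|^{t+1}$ pairs and apply Lemma~\ref{lem:fixed}.
\end{proof}

\section{The explicit representations}

The following is Theorem~1 of~\cite{LMR14}. That theorem asserts the existence
of an integer $\kappa\ge2$ depending on $\sigma$; we obtain one that depends
only on $|K|$.

\begin{theorem}\label{thm:explicit}
Let $\sigma$ be a faithful irreducible representation of $K$, let
$\rho=\sigma\otimes\cdots\otimes\sigma$ be the corresponding representation of
$K^n$, and set $\kappa=2|K|$. Then for all $n$ and $t$,
\[
\Pr\left[\,\opnorm{\frac1t\sum_{m=1}^t\rho(h^{(m)})}=1\right]
\ge1-n^{\kappa}|K|^t\,\eee^{-n/|K|^t}\,.
\]
\end{theorem}

\begin{proof}
The right side is negative for $n=1$, so assume $n\ge2$. If $\sigma(k)$ is
scalar, then $k$ is central by faithfulness, and so $k=1$. We may therefore
apply Lemma~\ref{lem:count} with $\theta=1$ and $z=n$:
\[
\Pr[F]\le\bigl(|K|\,\eee^{1/|K|^t}\bigr)\,n^{|K|}\,|K|^t\,\eee^{-n/|K|^t}\,.
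\]
The factor in parentheses is at most $2|K|\le2^{|K|}\le n^{|K|}$.
\end{proof}

\section{Typical representations}

We turn to the main theorem of~\cite{LMR14}, their Theorem~2. The original
statement has an additional term $2\alpha/\sqrt n$ on the right
of~\eqref{eq:alpha}, and has $\sqrt2/\sqrt[4]{n\log|K|}$ in place of $\epsilon$,
so the statement below implies it.

\begin{theorem}\label{thm:main}
Let $\rho$ be drawn from the Plancherel measure of $K^n$. Then
\begin{equation}\label{eq:strong}
\Pr[F]\le|K|^{\,t+1+|K|}\;2^{-n/(2|K|^t)}\,.
\end{equation}
In particular, if $2|K|^t\le\alpha\sqrt n$, then
\begin{equation}\label{eq:alpha}
\Pr[F]\le\bigl(2^{-1/\alpha}|K|^\alpha\bigr)^{\sqrt n}\,.
\end{equation}
If $4|K|^t\sqrt{\log|K|}\le\sqrt n$, then the representations $\rho$ satisfying
\[
\Pr_{\{h^{(m)}\}}\left[\,\opnorm{\frac1t\sum_{m=1}^t\rho(h^{(m)})}=1\right]\ge1-\epsilon
\]
have total Plancherel measure at least $1-\epsilon$, where
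$\epsilon=2^{-\frac34\sqrt{n\log|K|}}\le1/\sqrt[4]{n\log|K|}$.
\end{theorem}

\begin{proof}
Fix $k\ne1$. Since $k$ is not central, some commutator $c=kyk^{-1}y^{-1}$
differs from $1$; let $N$ be its normal closure in $K$. An irreducible $\sigma$
for which $\sigma(k)$ is scalar has $\sigma(c)=I$, so it is an irreducible
representation of $K/N$. The squared dimensions of all such $\sigma$ therefore
sum to at most $|K/N|\le|K|/2$. Thus Lemma~\ref{lem:count} applies with
$\theta=1/2$. Taking $z=|K|$, so that $1-1/z\ge5/6>\ln2$,
gives~\eqref{eq:strong}.

The rest is substitution. If $2|K|^t\le\alpha\sqrt n$, then
\[
(t+1)+|K|\le2|K|^t\le\alpha\sqrt n
\qquad\text{and}\qquad
\frac{n}{2|K|^t}\ge\frac{\sqrt n}{\alpha}\,,
\]
which gives~\eqref{eq:alpha}. Under the last hypothesis we may take
$\alpha=1/(2\sqrt{\log|K|})$. With $x=\sqrt{n\log|K|}$, the
bound~\eqref{eq:alpha} then reads $\Pr[F]\le2^{-2x+x/2}=\epsilon^2$. By Markov's
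inequality, the $\rho$ with $\Pr[F\mid\rho]>\epsilon$ have measure at most
$\epsilon$. Finally, $\epsilon\le2^{-x/2}\le x^{-1/2}$.
\end{proof}

For fixed $K$, the bound~\eqref{eq:strong} is $O(1/n)$ whenever
$|K|^t\le n/(4\log n)$, whereas~\eqref{eq:alpha} is informative only when
$|K|^t<\sqrt n$. So a typical representation of $G=K^n$ resists
$(1-o(1))\log_{|K|}n=\Omega(\log\log|G|)$ random elements. As the trivial
representation has Plancherel measure only $1/|G|$, no constants $t$ and
$\delta>0$ satisfy~\eqref{eq:question}.

\end{document}
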